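\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\NP}{{\sf NP}}
\newcommand{\tw}{{\rm tw}}
\newcommand{\home}{{\rm home}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Approximating the Hadwiger Number of\\ Highly Connected Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized polynomial-time algorithm that approximates the Hadwiger number within a polylogarithmic factor on claw-free graphs and on unit disk graphs, provided that their connectivity is at least a fixed power of $\log n$. The algorithm rests on an approximate min-max theorem: up to a polylogarithmic factor, the Hadwiger number of such a graph is the square root of the least $s$ for which the graph has a tree decomposition whose torsos have at most $s$ edges. With no assumption on connectivity, the same statements hold for the fractional Hadwiger number of all claw-free graphs, all unit disk graphs and all graphs of bounded degree. We also show that the min-max theorem fails by a polynomial factor if either the connectivity assumption or the restriction on the graph class is removed.
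\end{abstract}

\section{Introduction}
\label{sec:intro}

The Hadwiger number $h(G)$ of a graph $G$ is the order of a largest complete minor of $G$. Hadwiger~\cite{Hadwiger43} conjectured that it bounds the chromatic number from above. A counterexample has recently been announced~\cite{OpenAI26}, and so has a proof that the bound holds up to a constant factor~\cite{NorinSteiner26}.

Much less is known about finding large complete minors. Eppstein~\cite{Eppstein09} proved that computing $h(G)$ is \NP-hard, and Wahl\'en~\cite{Wahlen09} ruled out an approximation scheme unless ${\sf P}=\NP$. Golovach, Heggernes, van 't Hof and Paul~\cite{GHHP14} began a study of the problem on graph classes. They solved it on cographs and bipartite permutation graphs, and proved it \NP-hard on co-bipartite graphs, which are claw-free. On general $n$-vertex graphs, Alon, Lingas and Wahl\'en~\cite{ALW07} obtained the approximation ratio $O(\sqrt n)$. The polynomial structure theorem of Gorsky, Seweryn and Wiederrecht~\cite{GSW25}, combined with a bound of Joret and Wood~\cite{JW13}, yields in randomized polynomial time a complete minor of order $\Omega(h(G)^{\delta})$ for a very small $\delta>0$. This lowers the exponent $1/2$ slightly.

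An approximation algorithm needs an upper bound on $h(G)$ that it can nearly attain. The two simple upper bounds are the treewidth plus one and the square root of twice the number of edges. Each can be too large by a polynomial factor: the first on cubic expanders, the second on long paths. For the same reason, the constructions of Grohe and Marx~\cite{GM09} and of Reed and Wood~\cite{RW12}, which start from treewidth, lose a polynomial factor even though they let the bags of the minor overlap. Almost optimal complete minors can be found in bounded-degree expanders, as shown by Krivelevich and Nenadov~\cite{KN21}. Beyond expanders, the separator conjecture of Alon, Seymour and Thomas~\cite{AST90}, now proved by Lin~\cite{Lin26} and by Conroy, Le and Spalding-Jamieson~\cite{CLS26}, gives the tight bound $\tw(G)=O(h(G)\sqrt n)$.

\medskip

In this paper we use an upper bound that combines the two simple ones. Let $\tau(G)$ be the least $s$ such that $G$ has a tree decomposition in which every torso has size at most $s$, where the size of a graph counts each vertex once and each edge twice. Every graph satisfies $h(G)\le\sqrt{\tau(G)}$. In Section~\ref{sec:main}, we prove that
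\[
h(G)\ \ge\ \sqrt{\tau(G)}\,/\,(\log n)^{O(1)}
\]
for every claw-free graph whose connectivity is at least a fixed power of $\log n$. A randomized polynomial-time algorithm finds both the minor and the decomposition. The theorem applies more generally to graphs whose edges can be covered by vertex sets of small independence number, with each vertex in few of the sets.

The exact problem is \NP-hard on these graphs: add universal vertices to the co-bipartite instances of~\cite{GHHP14}. Their Hadwiger number is not governed by treewidth. For example, take the line graph of a cubic expander and replace each vertex by a clique of polylogarithmic size. The resulting graph has linear treewidth and Hadwiger number $n^{1/2+o(1)}$. To our knowledge, no subpolynomial approximation ratio was known for highly connected claw-free graphs, or even for highly connected line graphs. Read as a structure theorem, our result describes the $K_t$-minor-free graphs in these classes by pieces with $t^2(\log n)^{O(1)}$ edges. This is optimal up to the polylogarithmic factor, as $K_{t-1}$ shows.

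In Section~\ref{sec:drop}, we examine the two hypotheses. Without the connectivity assumption, the theorem remains true for the fractional Hadwiger number studied by Fox~\cite{Fox11}. This gives a polylogarithmic approximation for that parameter on all claw-free graphs and all graphs of bounded degree. For the Hadwiger number itself, the min-max theorem needs both hypotheses. We do not improve the approximation ratio on general graphs.

Several ingredients come from elsewhere. We use the tree decompositions for routing introduced by R\"acke~\cite{Racke02}, in the form of~\cite{HHR03}, and the edge-disjoint paths algorithm of Rao and Zhou~\cite{RZ10}. The bags of our minor are built from random subtrees, which we analyze by the second moment method for percolation on trees, as in Lyons~\cite{Lyons92}. Building minors from small connected dominating sets goes back to Duchet and Meyniel~\cite{DM82}. The example in Section~\ref{sec:nocover} adapts a construction of Alon, Moitra and Sudakov~\cite{AMS12}.

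\section{Preliminaries}
\label{sec:defs}

Graphs are finite and simple, while multigraphs may have parallel edges. We write $n$ for the number of vertices of the input graph $G$ and assume that $n\ge4$. The open and closed neighborhoods of $v$ are $N(v)$ and $N[v]$. For $Q\subseteq V(G)$, we let $\alpha(Q)$ be the independence number of $G[Q]$. A graph is \emph{claw-free} if $\alpha(N(v))\le2$ for every vertex $v$. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. We write $\log$ for the logarithm to base $2$. An event holds \emph{with high probability} if its failure probability can be made smaller than any given inverse polynomial by adjusting the constants involved.

\medskip
\noindent
{\bf Minors, Brambles, and Torsos.}
Two vertex sets \emph{touch} if they intersect or are joined by an edge. A \emph{$K_t$-minor structure} consists of $t$ disjoint connected sets that pairwise touch. A \emph{weighted bramble} is a family of pairwise touching connected sets with non-negative weights, such that the sets containing any one vertex have total weight at most $1$. The \emph{fractional Hadwiger number} $h_f(G)$ is the largest total weight of a weighted bramble. Clearly $h(G)\le h_f(G)$.

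A \emph{tree decomposition} of $G$ assigns a \emph{bag} $X_x\subseteq V(G)$ to each node $x$ of a tree. The bags containing any given vertex must form a non-empty subtree, and each edge of $G$ must lie in a bag. The \emph{adhesion} of a tree edge $xy$ is $X_x\cap X_y$. The \emph{torso} at $x$ is obtained from $G[X_x]$ by turning the adhesion of each edge at $x$ into a clique. For a neighbor $y$ of $x$, the \emph{branch} of $y$ is the set of vertices outside $X_x$ that occur in bags on the side of $y$. All neighbors of this branch lie in the adhesion of $xy$.

The \emph{size} of a graph is the number of ordered pairs of vertices that are equal or adjacent. The \emph{torso size} of a decomposition is the largest size of one of its torsos, and $\tau(G)$ is the minimum torso size over all tree decompositions of $G$.

\begin{lemma}\label{lem:upper}
Every graph $G$ satisfies $h(G)\le h_f(G)\le\sqrt{\tau(G)}$.
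\end{lemma}

\begin{proof}
Take a weighted bramble of total weight $w$ and a tree decomposition. The bags that meet a member of the bramble form a subtree, and these subtrees pairwise intersect. By the Helly property, some bag $X$ meets every member.

Let $A$ and $B$ be members, and let $u\in A$ and $v\in B$ be equal or adjacent. If one of $u,v$ lies in a branch, then both $A$ and $B$ meet the adhesion of that branch. In all cases, therefore, $A\cap X$ and $B\cap X$ touch in the torso at $X$. An ordered pair of torso vertices accounts for pairs $(A,B)$ whose products of weights sum to at most $1$. Hence $w^2$ is at most the size of the torso.
\end{proof}

Let $G^{[c]}$ be obtained from $G$ by replacing each vertex by a clique of $c$ copies, where copies of adjacent vertices are adjacent.

\begin{lemma}\label{lem:blow}
A $K_t$-minor structure of $G^{[c]}$ yields a weighted bramble of $G$ of weight $t/c$. A tree decomposition of $G^{[c]}$ of torso size $z$ yields one of $G$ of torso size at most $z/c^2$.
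\end{lemma}

\begin{proof}
For the first statement, project the $t$ sets to $G$ and give each weight $1/c$. For the second, put $v$ in a bag if all its copies are in that bag. Every clique lies in a bag, so this is a tree decomposition of $G$. Each ordered pair counted in a new torso corresponds to $c^2$ pairs counted in the old one.
\end{proof}

\noindent
{\bf Covers.}
A \emph{$d$-cover} of $G$ is a family of non-empty vertex sets $Q$ with $\alpha(Q)\le d$, such that every edge has both ends in some set and every vertex lies in at most $d$ sets.

\begin{lemma}\label{lem:cover}
In polynomial time one can find a $4$-cover of any claw-free graph, and a $d$-cover of any graph whose balls of radius $2$ have independence number at most $d$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent set. In the second case, the balls of radius $2$ around the vertices of $I$ form a $d$-cover.

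Let $G$ be claw-free. We take the sets $N[z]$ for $z\in I$. Each has independence number at most $2$, and each vertex lies in at most two of them. Let $F$ be the graph formed by the edges not yet covered. We add the vertex set of each component of $F$ to the cover, and it remains to bound its independence number.

If $uv\in E(F)$, then $u,v\notin I$ and they have no common neighbor in $I$. As there is no claw, each of them has exactly one neighbor in $I$, which we call its \emph{color}. Two $F$-neighbors of $u$ are not adjacent to the color of $u$, so they are adjacent in $G$. If their colors differ, they are adjacent in $F$.

A component with two colors lies in two neighborhoods, so its independence number is at most $4$. In a component with more colors, some vertex has $F$-neighbors of two different colors. Hence the component contains a triangle $abc$ of $F$. We claim that every vertex of the component is $F$-adjacent to each of $a,b,c$ whose color differs from its own. This is true for $a,b,c$. Suppose that it holds for $x$, and let $y\notin\{a,b,c\}$ be an $F$-neighbor of $x$. Then $x$ is $F$-adjacent to at least two of $a,b,c$, and one of these, say $b$, differs in color from $y$. So $yb\in E(F)$. Now $y,a,c$ are all $F$-neighbors of $b$, and the claim follows for $y$. Thus the component lies in $N[a]\cup N[b]$, and its independence number is at most $4$.
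\end{proof}

The second case of Lemma~\ref{lem:cover} includes unit disk graphs, graphs of bounded degree and graphs of bounded independence number, each with a constant $d$.

\medskip
\noindent
{\bf Cuts and Routing.}
For a multigraph $H$ and $X\subseteq V(H)$, let $\delta_H(X)$ be the set of edges with exactly one end in $X$. A multiset $\mathcal D$ of pairs of distinct nodes is \emph{routable with congestion $\gamma$} if one can send a unit of flow between the nodes of every pair, simultaneously, with total flow at most $\gamma$ on each edge. In the next four lemmas, $H$ is a connected multigraph with at least two nodes and at most $M$ edges, $M\ge4$, and $\ell=\log M$.

\begin{lemma}[\cite{HHR03}]\label{lem:racke}
In polynomial time one can find a tree $T$ whose leaves are the nodes of $H$, with the following property for some $\beta=O(\ell^3)$. For $e\in E(T)$, let $c(e)=|\delta_H(X_e)|$, where $X_e$ is the set of leaves on one side of $e$. If every $e$ separates at most $\gamma\,c(e)$ pairs of $\mathcal D$, then $\mathcal D$ is routable in $H$ with congestion $\beta\gamma$.
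\end{lemma}

\begin{lemma}[\cite{AR98,LLR95}]\label{lem:gap}
If every cut $\delta_H(X)$ separates at most $\gamma|\delta_H(X)|$ pairs of $\mathcal D$, then $\mathcal D$ is routable with congestion $O(\gamma\ell)$.
\end{lemma}

\begin{lemma}[\cite{RZ10}]\label{lem:RZ}
There is a constant $a$ such that the following holds. If $H$ is $\ell^a$-edge-connected and $\mathcal D$ is routable with congestion $1$, then a randomized polynomial-time algorithm joins, with high probability, at least $|\mathcal D|/\ell^a$ of the pairs by edge-disjoint paths.
\end{lemma}

Lemma~\ref{lem:RZ} is the polylogarithmic rounding of the multicommodity flow relaxation that Rao and Zhou obtain for $n$-vertex graphs of edge connectivity $\Omega(\log^5 n)$. Parallel edges and repeated terminals cause no difficulty: replace each node by a large clique in which every edge end and every terminal has its own vertex.

The last lemma follows by a union bound from Karger's theorem that an $N$-node multigraph has $O(N^{2j})$ cuts of at most $j$ times the minimum size.

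\begin{lemma}[\cite{Karger99}]\label{lem:karger}
Suppose that an event is associated with each cut of $H$, and that the event for a cut with $f$ edges fails with probability at most $e^{-f/\theta}$. If the edge connectivity of $H$ is at least a sufficiently large constant times $\theta\ell$, then with high probability none of the events fails.
\end{lemma}

\section{Approximating the Hadwiger Number}
\label{sec:main}

We first prove a min-max statement for trees. We then transfer it to highly edge-connected multigraphs, where it concerns edge-disjoint subgraphs that pairwise meet. Finally we reduce graphs with a $d$-cover to such multigraphs.

\subsection{Random subtrees}

\begin{lemma}\label{lem:tree}
Let $T$ be a tree with $N\ge2$ leaves and positive integer edge capacities $c(e)$. In polynomial time one can compute a number $s$, lying between the largest value and the sum of $c(e)^2$ over the edges $e$ at leaves, with the following properties.
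\begin{itemize}
\item[(a)] One can partition $V(T)$ into subtrees, with each leaf forming a subtree of its own, so that $\sum c(e)^2\le 2s$ for each subtree, the sum being over the edges that leave it.
\item[(b)] For every $\lambda\ge1$ one can sample a set $R$ of leaves such that
\begin{itemize}
\item[(i)] $R$ has leaves on both sides of an edge $e$ with probability at most $\lambda c(e)/\sqrt s$;
\item[(ii)] a leaf with incident edge $e$ belongs to $R$ with probability at most $\lambda c(e)/\sqrt s$;
\item[(iii)] two independent samples are disjoint with probability at most $\exp(-\lambda^2/(1+\ln N))$.
\end{itemize}
\end{itemize}
\end{lemma}

\begin{proof}
For adjacent nodes $x,y$, define
\[
v(x,y)=\begin{cases}
c(xy)^2&\text{if $y$ is a leaf},\\
\min\Bigl\{c(xy)^2,\ \sum_{z\in N_T(y)\setminus\{x\}}v(y,z)\Bigr\}&\text{otherwise}.
\end{cases}
\]
Let $V(x)=\sum_{y\in N_T(x)}v(x,y)$ for an inner node $x$, and let $V(x)=c(e)^2$ for a leaf $x$ with incident edge $e$. Put $s=\max_xV(x)$. The stated bounds on $s$ are immediate.

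We prove (a). It is trivial if $T$ is a single edge. Otherwise, unfolding the recursion gives a set $F(x,y)$ of edges that contains exactly one edge of each path from $x$ through $y$ to a leaf, and satisfies $\sum_{e\in F(x,y)}c(e)^2=v(x,y)$. Start at any inner node $x_0$ and delete the sets $F(x_0,y)$ for all neighbors $y$. The component of $x_0$ is our first subtree. Its sum is $V(x_0)\le s$.

Now let $xy$ be a deleted edge, with $y$ the end farther from $x_0$. Then $c(xy)^2\le s$. If $y$ is a leaf, it forms a subtree by itself. If not, we delete $F(y,z)$ for all neighbors $z\ne x$ of $y$, and take the component of $y$ as a subtree. Its sum is at most $c(xy)^2+V(y)\le2s$. Continuing in this way gives the partition.

We prove (b). Root $T$ at a node $x$ with $V(x)=s$. If $x$ is a leaf, then the constant set $R=\{x\}$ has all three properties. Assume that $x$ is an inner node. Put $\mu(x)=1$, and divide $\mu(u)$ among the children $w$ of each node $u$ in proportion to $v(u,w)$. By induction from the root,
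\[
\mu(w)\le v(u,w)/s\le c(uw)^2/s .
\]
Let $p(w)=\min\{1,\lambda\sqrt{\mu(w)}\}$. Keep the edge from $u$ to its child $w$ with probability $p(w)/p(u)$, independently for all edges. Let $R$ be the set of leaves reached from the root along kept edges. A node $w$ is reached with probability $p(w)\le\lambda c(uw)/\sqrt s$. This gives (i) and (ii).

For (iii), consider the edges kept in both of two independent samples. They are again independent, and they reach $w$ with probability $q(w)=\min\{1,\lambda^2\mu(w)\}$. If $q(w)=1$ for a leaf $w$, the samples always intersect. Otherwise, let $W$ be the set of nodes $w$ with $q(w)<1$ whose parent $u$ has $q(u)=1$. Then $\sum_{w\in W}\mu(w)=1$.

Fix $w\in W$ and condition on $w$ being reached. A descendant $u$ of $w$ is then reached with probability $\nu(u)=\mu(u)/\mu(w)$. Let $Z$ be the number of leaves reached in the subtree of $w$, so that $\mathbb E Z=1$. Two leaves $y,y'$ with lowest common ancestor $u$ are both reached with probability $\nu(y)\nu(y')/\nu(u)$. Below, $u$ ranges over the inner nodes of the subtree, $u'$ over the children of $u$, and $y$ over the leaves of the subtree. We get
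\begin{align*}
\mathbb E Z^2&=1+\sum_u\frac{\nu(u)^2-\sum_{u'}\nu(u')^2}{\nu(u)}
=1+\sum_u\sum_{u'}\nu(u')\Bigl(1-\frac{\nu(u')}{\nu(u)}\Bigr)\\
&\le1+\sum_u\sum_{u'}\nu(u')\ln\frac{\nu(u)}{\nu(u')}
=1+\sum_y\nu(y)\ln\frac1{\nu(y)}\ \le\ 1+\ln N .
\end{align*}
By the Cauchy--Schwarz inequality, $Z>0$ with probability at least $1/(1+\ln N)$. Without the conditioning, the two samples therefore share a leaf in the subtree of $w$ with probability at least $\lambda^2\mu(w)/(1+\ln N)$. These events are independent for different $w\in W$, and (iii) follows.
\end{proof}

\subsection{Highly edge-connected multigraphs}

In this subsection, $H$ is a multigraph with at least two nodes and at most $M$ edges, $M\ge4$, and $\ell=\log M$. We first apply Lemma~\ref{lem:RZ} repeatedly in order to route all pairs.

\begin{lemma}\label{lem:all}
There is a constant $c_1$ such that the following holds. If $H$ is $\ell^{c_1}$-edge-connected and $\mathcal D$ is routable with congestion $\ell^{-c_1}$, then in randomized polynomial time one can, with high probability, join all pairs of $\mathcal D$ by edge-disjoint paths.
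\end{lemma}

\begin{proof}
Each pair sends a unit of flow through the edges, so $|\mathcal D|\le M$. Let $q=\lceil\ell^a\ln(2M)\rceil$. Assign each edge independently and uniformly to one of $q$ spanning subgraphs $H_1,\ldots,H_q$. By Chernoff's bound and Lemma~\ref{lem:karger}, for large $c_1$ we have with high probability
\[
|\delta_{H_j}(X)|\ge|\delta_H(X)|/(2q)\qquad\text{for all $j$ and $X$.}
\]
Hence each $H_j$ is $\ell^a$-edge-connected, and each cut $\delta_{H_j}(X)$ separates at most $2q\ell^{-c_1}|\delta_{H_j}(X)|$ pairs. By Lemma~\ref{lem:gap}, for large $c_1$ the multiset $\mathcal D$ is routable in each $H_j$ with congestion $1$.

For $j=1,\ldots,q$, apply Lemma~\ref{lem:RZ} in $H_j$ to the pairs not yet joined. At the end at most $M(1-\ell^{-a})^q<1$ pairs remain.
\end{proof}

\begin{lemma}\label{lem:core}
There is a constant $c_2$ such that the following holds. Let $H$ be $\ell^{c_2}$-edge-connected, let $T$ and $c$ be given by Lemma~\ref{lem:racke}, and let $s$ be given by Lemma~\ref{lem:tree}. In randomized polynomial time one can find, with high probability, connected subgraphs $J_1,\ldots,J_k$ of $H$ with $k\ge\sqrt s/\ell^{c_2}$ such that
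\begin{itemize}
\item they are pairwise edge-disjoint, and any two of them share a node;
\item each node $x$ belongs to at most $2\deg_H(x)$ of them.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta=2\beta\ell^{c_1}$, let $\lambda$ be a large constant times $\ell$, and let $k=\lfloor\sqrt s/(2\lambda\Theta)\rfloor$. Every capacity $c(e)$ is at least $\ell^{c_2}$, and $\ell^{c_2}\le\sqrt s\le2M$. So for large $c_2$ we have $k\ge2$ and $k\ge\sqrt s/\ell^{c_2}$.

Take independent samples $R_1,\ldots,R_k$ from Lemma~\ref{lem:tree}(b). By (iii) they pairwise intersect with high probability. By (i), the expected number of samples with leaves on both sides of an edge $e$ is at most $c(e)/(2\Theta)$. Since $c(e)\ge\ell^{c_2}$, Chernoff's bound shows that with high probability this number is at most $c(e)/\Theta$ for every $e$. In the same way, (ii) shows that each node $x$ lies in at most $\deg_H(x)$ samples.

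Order the leaves of $T$ by a depth-first search. For each $i$, put the pairs of consecutive elements of $R_i$ into $\mathcal D$. The leaves on one side of an edge $e$ form an interval in this order. Hence $e$ separates at most two pairs from each sample, and at most $2c(e)/\Theta$ pairs in total. By Lemma~\ref{lem:racke}, $\mathcal D$ is routable with congestion $\ell^{-c_1}$, so Lemma~\ref{lem:all} joins all pairs by edge-disjoint paths.

Let $J_i$ be the union of $R_i$ and the paths for its pairs. These subgraphs are connected and edge-disjoint, and they pairwise share a node. If $x\in V(J_i)$, then $J_i$ uses an edge at $x$ or $R_i=\{x\}$. Each of these happens for at most $\deg_H(x)$ indices.
\end{proof}

\subsection{Graphs with a $d$-cover}

From now on let $L=d\lceil\log n\rceil$. All constants hidden in the notation $L^{O(1)}$ are absolute. A \emph{hub} of a vertex set $P$ is a connected subset of $P$ in which every vertex of $P$ has a neighbor. Any two hubs of $P$ touch.

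\begin{lemma}\label{lem:parts}
There are numbers $p$, $b\ge4$ and $1/\varepsilon\ge1$, all $L^{O(1)}$, with the following property. Given $Q\subseteq V(G)$ with $\alpha(Q)\le d$, one can in randomized polynomial time, with high probability, partition $Q$ into at most $p$ parts and find for each part $P$
\begin{itemize}
\item[(i)] a spanning subgraph of $G[P]$ of maximum degree $L^{O(1)}$, in which at least $\varepsilon|S|$ edges leave each $S\subseteq P$ with $|S|\le|P|/2$;
\item[(ii)] if $|P|\ge2$, at least $\varepsilon|P|/(4b)$ disjoint hubs of $P$, each with at most $b$ vertices.
\end{itemize}
\end{lemma}

\begin{proof}
The \emph{density} of a bipartition $(S,S')$ of a vertex set is the number of edges between $S$ and $S'$ divided by $|S||S'|$. The algorithm of Leighton and Rao~\cite{LR99} finds a bipartition whose density is within a factor $O(\log n)$ of the minimum. So for some $\varepsilon$ with $1/\varepsilon=O(d\log n)$, we can either find a bipartition of density less than $1/(4d)$, or conclude that all bipartitions have density at least $\varepsilon$. In the latter case we call the set \emph{dense}. Singletons are dense.

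Let $U\subseteq Q$ be the set of vertices not yet assigned to a part, and let $u=|U|$. We claim that we can find a dense subset of $U$ with at least $u/(4d)$ vertices. If $u\le4d$, take a singleton. Otherwise split $U$ recursively along bipartitions of density less than $1/(4d)$ until all pieces are dense. At most $u^2/(8d)$ edges join different pieces. If all pieces had fewer than $u/(4d)$ vertices, then at most $u^2/(8d)$ edges would lie inside pieces. But Tur\'an's theorem gives $G[U]$ at least $u^2/(2d)-u/2\ge3u^2/(8d)$ edges. This proves the claim. Removing such subsets one after another partitions $Q$ into at most $p=\lceil4d\ln n\rceil+1$ dense parts.

Let $P$ be a part, and let $A$ be a large constant. For (i), keep all edges of $G[P]$ if $|P|\le A\varepsilon^{-1}\ln n$. Otherwise keep each edge independently with probability $A\varepsilon^{-1}\ln n/|P|$. In expectation, at least $\frac12A|S|\ln n$ kept edges leave a set $S$ with $|S|\le|P|/2$. There are at most $n^j$ sets of size $j$. Chernoff's bound and a union bound now give (i), with maximum degree at most $2A\varepsilon^{-1}\ln n$.

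For (ii), let $Y$ be the union of the hubs found so far, and suppose that $|Y|<\varepsilon|P|/4$. As $P$ is dense, each of its vertices has at least $\varepsilon|P|/2$ neighbors in $P$, and so at least $\varepsilon|P|/4$ neighbors in $P\setminus Y$. Moreover, $P\setminus Y$ is connected. Indeed, a component $S$ with $|S|\le|P|/2$ would send at least $\varepsilon|S||P|/2>|S||Y|$ edges to $Y$.

For any subset of $P$, some vertex of $P\setminus Y$ is adjacent to at least an $\varepsilon/4$ fraction of it. Choosing greedily, we find at most $j=\lfloor4\varepsilon^{-1}\ln n\rfloor+1$ vertices of $P\setminus Y$ such that every vertex of $P$ is adjacent to one of them. Join these by shortest paths in $G[P\setminus Y]$. Each path is induced, so it has at most $2d$ vertices. The result is a new hub with at most $b=2dj$ vertices. We repeat this until $|Y|\ge\varepsilon|P|/4$.
\end{proof}

We can now prove the main result.

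\begin{theorem}\label{thm:main}
There are a constant $C$ and a randomized polynomial-time algorithm with the following property. Given an $L^C$-connected graph $G$ and a $d$-cover of $G$, the algorithm finds with high probability a $K_t$-minor structure of $G$ and a tree decomposition of $G$ of torso size at most $L^Ct^2$. In particular,
\[
t\ \le\ h(G)\ \le\ \sqrt{\tau(G)}\ \le\ L^{C/2}\,t .
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:parts} to every set of the cover. Parts that come from different sets are treated as different, even if they have the same vertices. Each vertex lies in at least one and at most $d$ parts.

Let $G_0$ be the spanning subgraph of $G$ that consists of the subgraphs from Lemma~\ref{lem:parts}(i) together with a maximal matching between every two parts of the same cover set. Its maximum degree is at most some $\Delta=L^{O(1)}$. By the maximality of the matchings, it has the following property:
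\begin{itemize}
\item[$(*)$] for every edge of $G$, either both ends lie in a common part, or they lie in different parts of one cover set and one end has a $G_0$-neighbor in the part of the other.
\end{itemize}
Put $\sigma=2+(\Delta+1)d/\varepsilon$.

\medskip
\noindent
{\bf Claim 1.} {\it If $f$ edges of $G_0$ leave a set $S\subseteq V(G)$, then some set of at most $\sigma f$ vertices meets all edges of $G$ that leave $S$.}

\begin{proof}[Proof of Claim~1]
The \emph{minority} of a part $P$ is the smaller of $P\cap S$ and $P\setminus S$, with ties broken arbitrarily. Let $Y_1$ be the union of all minorities. An edge lies in at most $d$ parts, so Lemma~\ref{lem:parts}(i) gives $|Y_1|\le df/\varepsilon$. Let $Y$ consist of $Y_1$, the $G_0$-neighbors of $Y_1$, and the ends of the $f$ edges. Then $|Y|\le\sigma f$.

Let $uv$ be an edge of $G$ that leaves $S$, with $u,v\notin Y_1$. Then $u$ and $v$ have no common part. By $(*)$ we may assume that $u$ has a $G_0$-neighbor $u'$ in a part $P$ containing $v$. Either $u'$ is in the minority of $P$, or $u'$ is on the same side as $v$ and $uu'$ leaves $S$. In both cases $u\in Y$.
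\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Let $K$ be a sufficiently large fixed power of $L$. The numbers $p,b,\varepsilon,\Delta,\sigma$, and the numbers $D,\pi,\pi',\eta,\theta$ defined below, do not depend on $K$. We choose $C$ last, and large enough that $G$ is $2dpK$-connected.

A part is \emph{big} if it has at least $K$ vertices, and \emph{small} otherwise. A vertex is \emph{stray} if it lies in no big part. A stray neighbor of a vertex $v$ lies in a small part of a cover set containing $v$. Hence every vertex has at most $dpK$ stray neighbors, and at least $dpK$ neighbors that are not stray. By Hall's theorem, we can give the stray vertices $v$ pairwise distinct neighbors $a(v)$ that are not stray. For all other vertices put $a(v)=v$. Let $\home(v)$ be a big part that contains $a(v)$. A big part $P$ is the home of at most $2|P|$ vertices.

Let $P_0$ be a largest part. Its hubs form a $K_{t_0}$-minor structure with $t_0\ge\varepsilon|P_0|/(4b)$. If $P_0$ is the only big part, then $n\le2|P_0|$, and a decomposition with a single bag proves the theorem. So assume that there are at least two big parts.

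We define a multigraph $H$ whose nodes are the big parts. Its edges are called \emph{links}, and each link has a \emph{support} in $V(G)$. There are two types.
\begin{itemize}
\item For each edge $uv$ of $G_0$ with $\home(u)\ne\home(v)$, there is a link between these two homes, with support $\{a(u),u,v,a(v)\}$.
\item For each big part $P$ and each $v\in P$ with $\home(v)\ne P$, there is a link between $\home(v)$ and $P$, with support $\{v\}$.
\end{itemize}
The support of a link is connected and meets both parts that the link joins. Each vertex lies in the supports of at most $2\Delta+d$ links, so $\deg_H(P)\le(2\Delta+d)|P|$. As $d<n$, there are at most $M=2n^2$ links.

\medskip
\noindent
{\bf Claim 2.} {\it The edge connectivity of $H$ is at least $K/(\sigma+1)$.}

\begin{proof}[Proof of Claim~2]
Consider a bipartition of the nodes of $H$ that is crossed by $f$ links. Let $S$ be the set of vertices whose home is on the first side. At most $f$ edges of $G_0$ leave $S$. If $P$ is a node on the first side, then each vertex of $P\setminus S$ gives a crossing link of the second type. So $|S|\ge K-f$, and likewise $|V(G)\setminus S|\ge K-f$. The set given by Claim~1 contains $S$, or contains $V(G)\setminus S$, or separates $G$. In each case $\sigma f\ge K-f$.
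\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Supports and hubs may overlap. The next claim selects disjoint ones while keeping a fair share of every cut.

\medskip
\noindent
{\bf Claim 3.} {\it For some $\theta=L^{O(1)}$ we can, with high probability, select links and hubs of big parts so that the following holds, where $H'$ is the spanning subgraph of $H$ formed by the selected links.
\begin{itemize}
\item[(i)] The selected hubs and the supports of the selected links are pairwise disjoint.
\item[(ii)] $|\delta_{H'}(X)|\ge|\delta_H(X)|/\theta$ for every $X\subseteq V(H)$.
\item[(iii)] Each big part $P$ has at least $2\deg_{H'}(P)$ selected hubs.
\end{itemize}}

\begin{proof}[Proof of Claim~3]
The \emph{objects} are the links and the hubs that Lemma~\ref{lem:parts} provides for the big parts. Two objects \emph{conflict} if their vertex sets intersect, where the vertex set of a link is its support. Each object conflicts with at most $D=b(2\Delta+2d)$ others. Put
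\[
\pi=\frac1{D+1},\qquad
\eta=\frac{\varepsilon\pi}{8eb(D^2+1)},\qquad
\pi'=\frac{\eta}{4(2\Delta+d)},\qquad
\theta=\frac{2e(D^2+1)}{\pi'} .
\]
Independently, mark each hub with probability $\pi$ and each link with probability $\pi'\le\pi$. Select an object if it is marked and no object conflicting with it is marked. This ensures (i). As $(1-\pi)^D\ge1/e$, a hub is selected with probability at least $\pi/e$, and a link with probability at least $\pi'/e$.

Any $f$ objects include at least $f/(D^2+1)$ that are at pairwise distance at least $3$ in the conflict graph. These are selected independently of each other. By Chernoff's bound, a cut of $H$ with $f$ links violates (ii) with probability at most $e^{-f/(4\theta)}$. For large $K$, Claim~2 and Lemma~\ref{lem:karger} give (ii) for all cuts.

In the same way, a big part $P$ has at least $\eta|P|$ selected hubs, except with probability $e^{-\eta|P|/4}$. The expected number of marked links at $P$ is at most $\eta|P|/4$. Their number therefore exceeds $\eta|P|/2$ with probability at most $e^{-\eta|P|/12}$. Since $|P|\ge K$, a union bound gives (iii).
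\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

For large $K$, Claims~2 and~3 show that $H'$ is $(\log M)^{c_2}$-edge-connected. Apply Lemma~\ref{lem:core} to $H'$. We obtain a tree $T$ with capacities $c(e)$, a number $s$, and subgraphs $J_1,\ldots,J_k$ with $\sqrt s\le L^{O(1)}k$.

We turn these subgraphs into a minor. For each $i$ and each node $P$ of $J_i$, reserve a selected hub of $P$ for $J_i$. By Claim~3(iii), no hub needs to be reserved twice. Let $W_i$ be the union of the hubs reserved for $J_i$ and the supports of the links of $J_i$. The support of a link at $P$ meets $P$, so it touches every hub of $P$. Hence $W_i$ is connected. The sets $W_i$ are disjoint by Claim~3(i). Any two of them contain hubs of a common part, so they touch. We have found a $K_k$-minor structure. We output the larger of our two minors, and let $t=\max\{k,t_0\}$.

\medskip
It remains to construct the tree decomposition. Put $\home(P)=P$ for a big part $P$. For a small part $P$, let $\home(P)$ be the home of one fixed vertex of $P$. For $v\in V(G)$, let
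\[
\Lambda(v)=\{\home(v)\}\cup\{\home(P)\mid P\text{ is a part that meets }N_{G_0}[v]\}.
\]
This is a set of leaves of $T$. Let $T_v$ be the smallest subtree of $T$ that contains it. By $(*)$, adjacent vertices $u,v$ of $G$ satisfy $\Lambda(u)\cap\Lambda(v)\ne\emptyset$. For $e\in E(T)$, let $\partial(e)=\{v\mid e\in E(T_v)\}$. Put $\rho=2\theta(\Delta+1)(1+dK)$, and note that $\rho=L^{O(1)}$.

\medskip
\noindent
{\bf Claim 4.} {\it Every edge $e$ of $T$ satisfies $|\partial(e)|\le\rho\,c(e)$.}

\begin{proof}[Proof of Claim~4]
The edge $e$ splits the big parts into two sides. By Claim~3(ii), at most $\theta c(e)$ links of $H$ cross this bipartition. Call a vertex \emph{critical} if it is an end of the edge of $G_0$ that defines a crossing link of the first type, or if it forms the support of a crossing link of the second type. There are at most $2\theta c(e)$ critical vertices.

Let $v\in\partial(e)$. There are a vertex $w\in N_{G_0}[v]$ and a part $P\ni w$ such that $\home(v)$ and $\home(P)$ are on different sides. If $\home(v)$ and $\home(w)$ are on different sides, then $w$ is critical. Otherwise $\home(w)$ and $\home(P)$ are on different sides. If $P$ is big, then again $w$ is critical. If $P$ is small, then it has vertices with homes on both sides. As $G_0[P]$ is connected by Lemma~\ref{lem:parts}(i), the part $P$ contains a critical vertex.

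In all cases $w$ is critical or shares a small part with a critical vertex. There are at most $2\theta c(e)(1+dK)$ such vertices $w$, and each accounts for at most $\Delta+1$ vertices $v$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

Take the partition of $T$ from Lemma~\ref{lem:tree}(a), and contract each subtree $T^*$ to a node with the bag $\{v\mid T_v\text{ meets }T^*\}$. This is a tree decomposition of $G$, and the adhesion of a remaining edge $e$ is $\partial(e)$.

Suppose that $T^*$ contains no leaf of $T$. Let $u,v$ be vertices of its bag that are equal or adjacent in $G$. Then $T_u$ and $T_v$ share a leaf, so both contain the edge that leaves $T^*$ toward this leaf. Thus every ordered pair counted in the torso lies in $\partial(e)\times\partial(e)$ for an edge $e$ leaving $T^*$. The size of the torso is at most
\[
\sum_e|\partial(e)|^2\le\rho^2\sum_ec(e)^2\le2\rho^2s .
\]
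Now suppose that $T^*$ is a leaf $P$ with incident edge $e$. A vertex of its bag lies in $\partial(e)$ or has home $P$. Since $c(e)\le\sqrt s$, the torso has size at most $(\rho\sqrt s+2|P_0|)^2$.

Both $\sqrt s$ and $|P_0|$ are at most $L^{O(1)}t$. So the torso size is at most $L^Ct^2$ for large $C$. Every step takes polynomial time, and the final inequalities follow from Lemma~\ref{lem:upper}.
\end{proof}

Lemma~\ref{lem:cover} supplies the cover for the classes named in the introduction.

\begin{corollary}\label{cor:claw}
There is a constant $C'$ such that the Hadwiger number can be approximated within a factor $(\log n)^{C'}$, in randomized polynomial time, on $(\log n)^{C'}$-connected claw-free graphs and on $(\log n)^{C'}$-connected unit disk graphs. No geometric representation is needed.
\end{corollary}

By Tur\'an's theorem, the torso on a bag $X$ has size at least $|X|^2/\alpha(X)$. Its size is also at least $|X|$. Theorem~\ref{thm:main} therefore gives two bounds on treewidth. In the second, the independence number $\alpha(G)$ takes the place of $n$ in the bound $O(h(G)\sqrt n)$ of~\cite{Lin26,CLS26}, at the price of a factor $L^{O(1)}$.

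\begin{corollary}\label{cor:tw}
An $L^C$-connected graph $G$ with a $d$-cover satisfies
\[
\tw(G)\le L^C h(G)^2\qquad\text{and}\qquad\tw(G)\le L^{C/2}h(G)\sqrt{\alpha(G)}.
\]
\end{corollary}

\section{Dropping the Assumptions}
\label{sec:drop}

\subsection{Graphs of low connectivity}

Some assumption on connectivity is needed in Theorem~\ref{thm:main}. The $m\times m$ grid has a $4$-cover by its edges, and its Hadwiger number is at most $4$. The $m$ sets formed by row $i$ together with column $i$ pairwise intersect, and they cover each vertex at most twice. So $h_f\ge m/2$, and $\tau\ge m^2/4$ by Lemma~\ref{lem:upper}. For the fractional Hadwiger number, the assumption can be dropped.

\begin{theorem}\label{thm:frac}
Given a graph $G$ and a $d$-cover of $G$, a randomized polynomial-time algorithm finds with high probability a weighted bramble of some weight $w$ and a tree decomposition of torso size $L^{O(1)}w^2$. In particular,
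\[
w\le h_f(G)\le\sqrt{\tau(G)}\le L^{O(1)}w .
\]
\end{theorem}

\begin{proof}
We may treat the components separately, so let $G$ be connected and have an edge. We may also assume that $d\le n$: if $d>n$, then $L>n$, and a single vertex and a single bag suffice.

Let $c=L^{C''}$ for a large constant $C''$. The graph $G^{[c]}$ has polynomial size and is $c$-connected. Replacing each vertex by its copies turns the given cover into a $d$-cover of $G^{[c]}$. Since $\log(cn)=O(C''\log n)$, we have $c\ge(d\lceil\log(cn)\rceil)^C$ when $C''$ is large. Theorem~\ref{thm:main} therefore gives a $K_t$-minor structure of $G^{[c]}$ and a tree decomposition of torso size $L^{O(1)}t^2$. Now apply Lemma~\ref{lem:blow} and put $w=t/c$.
\end{proof}

The bramble found consists of $t$ sets that use each vertex at most $c$ times, and $t\ge c\,h(G)/L^{O(1)}$. Repeating each set $L^{O(1)}$ times gives the last statement below.

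\begin{corollary}\label{cor:frac}
On claw-free graphs, unit disk graphs and graphs of bounded degree, the fractional Hadwiger number can be approximated within a factor $(\log n)^{O(1)}$ in randomized polynomial time. One can also find a list of at least $h(G)$ pairwise touching connected sets that uses each vertex $(\log n)^{O(1)}$ times.
\end{corollary}

\subsection{Graphs without a small cover}
\label{sec:nocover}

On general graphs, neither high connectivity nor fractional weights rescue the min-max relation.

\begin{theorem}\label{thm:gap}
There are $\delta>0$ and arbitrarily large $\sqrt n$-connected $n$-vertex graphs $G$ with $\tau(G)\ge n^\delta h(G)^2$. There are also arbitrarily large graphs with $\tau(G)\ge n^\delta h_f(G)^2$.
\end{theorem}

\begin{proof}
Let $q=256$ and let $m$ be a large multiple of $12$. By the Gilbert--Varshamov argument, there is a linear code $\mathcal C\subseteq\mathbb F_2^m$ of dimension $m/6$ whose non-zero elements all have weight between $m/4$ and $3m/4$. Indeed, the fraction of vectors with weight outside this range is $O(2^{-0.18m})$, so a random subspace works.

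The elements of $\{1,\ldots,q\}^m$ are called \emph{words}, and there are $N=q^m$ of them. Two words are \emph{far} if they differ in every coordinate, and \emph{close} if they agree in at least $m/4$ coordinates. Each word is far from $D=(q-1)^m$ words. The number of ordered close pairs, including pairs of equal words, is at most $N2^mq^{3m/4}=N^22^{-m}$.

An element of $\mathcal C$ acts on an ordered far pair $(u,v)$ by exchanging the entries of $u$ and $v$ on its support. This action is free, so it has $ND2^{-m/6}$ orbits. Let $G$ be the bipartite graph with a vertex for each word and a vertex $y$ for each orbit, where $y$ is adjacent to all words that occur in the pairs of its orbit. By the bounds on the weights, words from different pairs of one orbit are distinct and close. So each neighbor of $y$ is close to every neighbor of $y$ except one, its \emph{partner} at $y$.

\medskip
\noindent
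{\bf Claim 1.} {\it $h_f(G)^2=O(N^22^{-m/6})$.}

\begin{proof}[Proof of Claim~1]
Take a weighted bramble of weight $w$. Orbit vertices are pairwise non-adjacent, so at most one member consists of a single orbit vertex. Discard it. For each remaining member $A$ and each orbit vertex $y\in A$, fix a neighbor $u(A,y)\in A$ of $y$.

Two members $A,B$ share a word, or one of them, say $A$, contains an orbit vertex $y$ with a neighbor in the other. Hence they contain a close pair of words, or $B$ contains the partner of $u(A,y)$ at $y$. We sum the products of weights over all ordered pairs of members. Each ordered close pair accounts for at most $1$ in this sum, and each orbit vertex for at most $2$. Therefore $(w-1)^2\le N^22^{-m}+2ND2^{-m/6}$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

\noindent
{\bf Claim 2.} {\it $\tau(G)\ge D^2/9$.}

\begin{proof}[Proof of Claim~2]
The graph of far pairs is the $m$th tensor power of $K_q$. It is $D$-regular, and its second largest eigenvalue is $D/(q-1)^2$. So for every set $S$ of at most $N/2$ words, there are at least $D|S|/3$ far pairs $(u,v)$ with $u\in S$ and $v\notin S$.

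In any tree decomposition, some bag $X$ has at most $N/2$ words in each of its branches. Suppose that a branch contains a non-empty set $S$ of words, and take $S$ to be all the words in it. Each far pair $(u,v)$ with $u\in S$ and $v\notin S$ gives a path $uyv$ through the vertex $y$ of its orbit. The adhesion of the branch contains $y$ or $v$. A vertex of the adhesion accounts for at most $|S|$ of these pairs, since $u$ and $y$ determine $v$. So the adhesion has at least $D/3$ vertices, and the torso has size at least $D^2/9$.

Otherwise $X$ contains all words. Consider an ordered far pair $(u,v)$ with orbit vertex $y$. If $y\notin X$, then $u$ and $v$ lie in a common adhesion, and $(u,v)$ is counted in the size of the torso. If $y\in X$, then $(u,y)$ is counted. Different far pairs give different counted pairs, so the size is at least $ND\ge D^2$.
\renewcommand{\qedsymbol}{$\diamond$}
\end{proof}

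We have $D^2=N^2(255/256)^{2m}\ge N^22^{-m/80}$. So for large $m$, the two claims give $\tau(G)\ge2^{m/7}h_f(G)^2$. As $G$ has at most $2N^2=2^{16m+1}$ vertices, the second statement follows.

The graph $G$ is connected, because the graph of far pairs is. Let $c=|V(G)|$. Then $G^{[c]}$ has $c^2$ vertices and is $c$-connected. By Lemma~\ref{lem:blow}, $h(G^{[c]})\le c\,h_f(G)$ and $\tau(G^{[c]})\ge c^2\tau(G)$. This proves the first statement, after halving $\delta$.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusions}

We have shown that $\sqrt{\tau(G)}$ determines the Hadwiger number of highly connected claw-free graphs up to a polylogarithmic factor, and that a minor of this order can be found efficiently. The exponent $C$ is large, and we made no attempt to reduce it. It would be interesting to know whether a constant ratio, or constant connectivity, is attainable on these graphs.

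A graph with a $d$-cover has no induced $K_{1,d^2+1}$. Lemma~\ref{lem:cover} gives a converse for the claw. Does every graph with no induced $K_{1,r}$ have a $d$-cover with $d$ bounded in terms of $r$, or at least polylogarithmic in $n$ for fixed $r$? If such a cover can be found efficiently, then Theorems~\ref{thm:main} and~\ref{thm:frac} extend to all these graphs.

Finally, the approximability of the Hadwiger number on graphs of bounded degree remains open. Theorem~\ref{thm:frac} deals with the fractional problem there. The grid shows that an algorithm for the integral problem must also detect planar pieces, which $\tau$ does not do.

\end{document}
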